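\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\medskip\noindent$\bullet$\quad{\bf #1}\quad}

\begin{document}
\title{\bf An Elementary Proof of Well-posedness for the Fifth Order
Kadomtsev-Petviashvili I Equation in Anisotropic Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Li and Xiao's theorem that the real valued fifth order Kadomtsev-Petviashvili I equation is globally well-posed in $H^{s_1,s_2}(\R^2)$ for all $s_1,s_2\ge0$. The bilinear estimate follows from the Cauchy-Schwarz inequality and a monotonicity property of the resonance function. No Strichartz estimate, dyadic decomposition or nonlinear Loomis-Whitney theorem is used, and resonant and nonresonant interactions are treated together.
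\end{abstract}

\section{Introduction}

Fix $\alpha\in\R$ and consider the initial value problem (IVP) for the real valued fifth order Kadomtsev-Petviashvili I (KP-I) equation on the plane:
\begin{equation}\label{KP}
\left\{\begin{array}{l}
\partial_tu+\alpha\partial_x^3u+\partial_x^5u+\partial_x^{-1}\partial_y^2u+u\partial_xu=0,\\
u(0,x,y)=\phi(x,y).
\end{array}\right.
\end{equation}
Saut and Tzvetkov \cite{ST} solved it globally for data of finite energy and conjectured that square integrable data suffice. Li and Xiao \cite[Theorem 1.1]{LX} answered this as follows.

\medskip
\noindent{\bf Li-Xiao's Theorem}\ {\it Let $s_1,s_2\ge0$. Then \eqref{KP} is locally and globally well-posed for data $\phi\in H^{s_1,s_2}(\R^2)$ with $|\xi|^{-1}\hat\phi\in\mathcal S'(\R^2)$.}
\medskip

The space $H^{s_1,s_2}=H^{s_1,s_2}(\R^2)$ is normed by $\|\jb\xi^{s_1}\jb\mu^{s_2}\hat\phi(\xi,\mu)\|_{L^2}$, where $\jb a=1+|a|$. Well-posedness means existence, uniqueness in a Bourgain space $X_b^{s_1,s_2}$ with $b$ slightly larger than $\frac12$ (see Section 2), and continuous dependence on the data. As in \cite{LX}, a solution is a solution of the integral equation
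\begin{equation}\label{Duh}
u(t)=S(t)\phi-\frac12\int_0^tS(t-t')\partial_x\big(u^2(t')\big)\,dt',
\end{equation}
where $S(t)$ is the Fourier multiplier $e^{-it\omega}$ and
\[
\omega(\xi,\mu)=g(\xi)+\frac{\mu^2}{\xi},\qquad g(\xi)=\xi^5-\alpha\xi^3 .
\]
Our purpose is to give a simpler proof of this theorem, in the following precise form.

\begin{theorem}\label{main}
Let $\alpha\in\R$, $s_1,s_2\ge0$ and $\frac12<b\le\frac{11}{20}$. For every real $\phi\in H^{s_1,s_2}$, equation \eqref{Duh} has a real solution $u\in C(\R;H^{s_1,s_2})$, and $\|u(t)\|_{L^2}=\|\phi\|_{L^2}$ for all $t$. On every compact interval $I\ni0$, this solution belongs to $X_b^{s_1,s_2}(I)$ and is the only one in $X_b^{0,0}(I)$. The map $\phi\mapsto u$ is real analytic from $H^{s_1,s_2}$ to $X_b^{s_1,s_2}(I)\subset C(I;H^{s_1,s_2})$.
\end{theorem}

The condition on $|\xi|^{-1}\hat\phi$ is needed only to give a meaning to the term $\partial_x^{-1}\partial_y^2u$ in \eqref{KP}. We check at the end that the flow preserves it. Three observations explain the proof and its relation to earlier work.

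\head{Observation 1}
Write $\zeta=(\xi,\mu)$, freeze a frequency $\zeta_j=(\xi_j,\mu_j)$, and introduce the slopes $p=\mu/\xi$ and $p_j=\mu_j/\xi_j$. The resonance function becomes
\begin{equation}\label{res}
\begin{split}
R_j(\xi,p)&=\omega(\zeta)-\omega(\zeta_j)-\omega(\zeta-\zeta_j)\\
&=g(\xi)-g(\xi_j)-g(\xi-\xi_j)-\frac{\xi\xi_j}{\xi-\xi_j}(p-p_j)^2 .
\end{split}
\end{equation}
For KP-I the last term can cancel the others, which is the usual source of difficulty. But when $\xi>\xi_j>0$ and $\xi$ is large, both parts \emph{increase with $\xi$}, so their derivatives never cancel. Moreover, $R_j$ increases as $p$ moves toward $p_j$. Hence, for $p$ between $p_1$ and $p_2$, the level curves of $R_1$ and $R_2$ slant in opposite directions, and thin neighborhoods of them have a small intersection. Lemma \ref{area} makes this quantitative. It yields a gain of $7/4$ derivatives, whatever the size of the resonance function or of the lowest frequency. As far as we know, this lemma and its use are new.

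\head{Observation 2}
The proof in \cite{LX} combines Strichartz estimates, dyadic decompositions and several Jacobian computations over seven regions. For $\alpha=0$, negative values of $s_1$ were later reached in \cite{GHF,YLHD,LYZ,KSS}, a range we do not address. The most conceptual approach known to us is that of Sanwal and Schippa \cite{SS}, developed for fractional dispersion and refined in \cite{KSS}. It separates resonant from nonresonant interactions, and combines linear and bilinear Strichartz estimates with the nonlinear Loomis-Whitney inequality of \cite{KiS}. In the proof below, Lemma \ref{area} and a bound for the sublevel sets of a quadratic polynomial replace all three tools.

\head{Observation 3}
Several ideas are borrowed. The framework is Bourgain's \cite{Bou}, and Situation 1 in Section 3 is the standard argument of Kenig, Ponce and Vega \cite{KPV}, applied to KP equations in \cite{ST}. For the third order KP-I equation, Ionescu, Kenig and Tataru \cite[Lemma 5.1]{IKT} controlled the resonant interactions by a trilinear estimate, using slope variables and a splitting by the sign of $p_1-p_2$. The arrangement of the Cauchy-Schwarz inequality in Situation 2, which puts $f_1^2$ and $f_2^2$ in separate integrals, is that of Koch and Steinerberger \cite{KoS}. The dilation of the Sobolev weight in Section 4 is a form of the familiar rescaling argument.

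\medskip
Section 2 fixes the spaces and proves the standard linear estimates. Section 3 contains the bilinear estimate, and Section 4 deduces Theorem \ref{main} from it.

\section{Linear Estimates}

Put $z=(\zeta,\tau)=(\xi,\mu,\tau)$ and $\sigma(z)=\tau-\omega(\zeta)$. Both $\omega$ and $\sigma$ are odd. Fourier transforms are unitary, and the space-time transform is taken against $e^{-i(x\xi+y\mu-t\tau)}$. We use the weights
\[
w(\zeta)=\jb{\delta\xi}^{s_1}\jb{\delta\mu}^{s_2},\qquad 0<\delta\le1,
\]
all of which satisfy
\begin{equation}\label{sub}
1\le w(\zeta_1+\zeta_2)\le w(\zeta_1)w(\zeta_2).
\end{equation}
Define
\[
\|\phi\|_w=\|w\hat\phi\|_{L^2(\R^2)},\qquad
\|u\|_{X^w_\beta}=\|w\jb\sigma^\beta\hat u\|_{L^2(\R^3)} .
\]
The choice $\delta=1$ gives $H^{s_1,s_2}$ and the Bourgain space $X_\beta^{s_1,s_2}$, and any other $\delta$ gives equivalent norms. We abbreviate $X_\beta^{0,0}$ to $X_\beta$. Restrictions to a time interval $I$ form the space $X^w_\beta(I)$, normed by the infimum over all extensions.

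Fix $b\in(\frac12,\frac{11}{20}]$ and a real $\psi\in C_0^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$. Set $\psi_T(t)=\psi(t/T)$ and $\theta=\frac35-b>0$. Constants, including those implied by $\lesssim$, depend only on $\alpha$, $b$ and $\psi$. In particular, \emph{they do not depend on $w$ or $T$}.

The $X^w_\beta$ norm of $u$ is the norm of $S(-t)u$ in $H^\beta(\R;H^{s_1,s_2})$, with $\|\cdot\|_w$ used on the target space. Hence $X^w_b\subset C(\R;H^{s_1,s_2})$, and multiplication by a function in $C_0^\infty(\R_t)$ is bounded on $X^w_b$. For $u,v\in X_b$ we have $uv\in L^1(\R^3)\cap C(\R;L^1(\R^2))$. Thus the integral in \eqref{Duh} is defined, on the Fourier side, for every $\zeta$ with $\xi\ne0$.

The next proposition is a case of \cite[Lemma 2.1]{GTV}. We recall its proof for completeness.

\begin{prop}\label{lin}
For $0<T\le1$,
\[
\|\psi S(t)\phi\|_{X^w_b}\lesssim\|\phi\|_w,\qquad
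\Big\|\psi_T\int_0^tS(t-t')h(t')\,dt'\Big\|_{X^w_b}\lesssim T^\theta\|h\|_{X^w_{-2/5}} .
\]
\end{prop}

\begin{proof}
The first norm equals $\|\psi\|_{H^b}\|\phi\|_w$. For the second, apply $S(-t)$ and fix $\zeta$. It then suffices to show that $\|\psi_T\int_0^tf\|_{H^b(\R)}\lesssim T^\theta$ when $\|f\|_{H^{-2/5}(\R)}=1$. Write $f=f_0+F'$, with $\hat f_0$ supported in $|\tau|\le1/T$ and $\hat F$ in $|\tau|\ge1/T$. Then
\[
\|f_0\|_{L^\infty}\lesssim T^{-9/10},\qquad\|\hat F\|_{L^1}\lesssim T^{1/10},\qquad\|F\|_{H^b}\lesssim T^\theta,
\]
the first two by the Cauchy-Schwarz inequality. So $\psi_T\int_0^tf_0$ is $O(T^{3/5})$ in $L^2$ and $O(T^{-2/5})$ in $H^1$, hence $O(T^\theta)$ in $H^b$. Since $\|\psi_T\|_{H^b}\lesssim T^{1/2-b}$, Young's inequality gives
\[
\|\psi_T(F-F(0))\|_{H^b}\lesssim\|\widehat{\psi_T}\|_{L^1}\|F\|_{H^b}+\|\psi_T\|_{H^b}\|\hat F\|_{L^1}\lesssim T^\theta.\qedhere
\]
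\end{proof}

We shall also use the following elementary fact.

\begin{lemma}\label{cube}
Let $\nu$ be a measure and $\Phi$ a measurable map into $\R^n$, $n\le3$. If $\nu(\Phi^{-1}(Q))\le M$ for every unit cube $Q$ with sides parallel to the axes, then
$\int\prod_{j=1}^n\jb{\Phi_j}^{-2b}\,d\nu\lesssim M$.
\end{lemma}

\begin{proof}
Sum over the cubes $k+[0,1)^n$, $k\in\mathbb Z^n$, and use $2b>1$.
\end{proof}

\section{Bilinear Estimates}

\begin{theorem}\label{bil}
For all $u,v\in X^w_b$,
\[
\|\partial_x(uv)\|_{X^w_{-2/5}}\lesssim\|u\|_{X^w_b}\|v\|_{X^w_b}.
\]
\end{theorem}

We first prove the area bound announced in Observation 1. Let $N_0=\max\{1,|\alpha|^{1/2}\}$. For pairs $(\zeta_1,\zeta_2)$ with
\begin{equation}\label{order}
0<\xi_1\le\xi_2,\qquad\xi_1+\xi_2\ge N_0,
\end{equation}
set
\[
d(\zeta_1,\zeta_2)=\frac{\mu_1\xi_2-\mu_2\xi_1}{(\xi_1+\xi_2)^{3/2}} .
\]
Divide these pairs into three sets $E_-$, $E_0$, $E_+$, according as $d<-1$, $|d|\le1$ or $d>1$.

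\begin{lemma}\label{area}
Let $E$ be one of $E_-,E_0,E_+$. Fix $\zeta_1,\zeta_2$ with $\xi_1,\xi_2>0$, and intervals $I_1,I_2$ of length $2$. Let $A$ be the set of all $\zeta$ such that
\[
(\zeta_1,\zeta-\zeta_1)\in E,\qquad(\zeta-\zeta_2,\zeta_2)\in E,\qquad R_1\in I_1,\qquad R_2\in I_2,
\]
with $R_j$ as in \eqref{res}. Then $\int_A\xi^{7/2}\,d\zeta\lesssim1$.
\end{lemma}

\begin{proof}
We work in the coordinates $(\xi,p)$, in which $d\zeta=\xi\,d\xi\,dp$. By \eqref{order}, the set $A$ lies in the half-plane defined by $\xi>\max\{\xi_1,\xi_2\}$ and $\xi\ge N_0$, and $\xi\le2\xi_2$ on $A$. The factor $\xi/(\xi-\xi_j)$ in \eqref{res} decreases with $\xi$. So throughout that half-plane, with $\eta=\xi-\xi_j\in(0,\xi)$,
\begin{equation}\label{mono}
\partial_\xi R_j\ge g'(\xi)-g'(\eta)=(\xi^2-\eta^2)(5\xi^2+5\eta^2-3\alpha)\ge2\xi_j\xi^3 .
\end{equation}
Taking $j=2$ shows that, for each fixed $p$, the section of $A$ has length at most $\xi_2^{-4}$.

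Next, let $(\xi,p)$ and $(\xi',p')$ be points of $A$ with $\xi\le\xi'$. We claim that
\begin{equation}\label{diam}
|p-p'|\le3\xi_2^{-1/2}.
\end{equation}
Note that
\[
d(\zeta_1,\zeta-\zeta_1)=\xi^{-1/2}\xi_1(p_1-p),\qquad
d(\zeta-\zeta_2,\zeta_2)=\xi^{-1/2}\xi_2(p-p_2).
\]
If $E=E_0$, then $p$ and $p'$ are both within $\sqrt2\,\xi_2^{-1/2}$ of $p_2$, and \eqref{diam} follows. If $E=E_\pm$, then $p$ and $p'$ both lie between $p_1$ and $p_2$, and $\xi_j|p-p_j|>\xi^{1/2}$ for $j=1,2$. Choose $j$ so that $p'$ lies between $p$ and $p_j$. By \eqref{mono} and \eqref{res},
\begin{align*}
2\ge R_j(\xi',p')-R_j(\xi,p)&\ge R_j(\xi,p')-R_j(\xi,p)\\
&=\frac{\xi\xi_j}{\xi-\xi_j}\big((p-p_j)^2-(p'-p_j)^2\big)\\
&\ge\xi_j|p-p_j|\,|p-p'|\ \ge\ \xi_2^{1/2}|p-p'| .
\end{align*}
This proves \eqref{diam}. The integral is therefore at most
$(2\xi_2)^{9/2}\cdot\xi_2^{-4}\cdot3\xi_2^{-1/2}=3\cdot2^{9/2}$.
\end{proof}

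\begin{proof}[Proof of Theorem \ref{bil}]
Write $\rho(z)=\jb{\sigma(z)}^{-b}$, $\sigma_j=\sigma(z_j)$, $\rho_j=\rho(z_j)$ and $N=\max_{j\le3}|\xi_j|$. By duality, \eqref{sub} and the oddness of $\sigma$, it suffices to prove
\begin{equation}\label{tri}
\int_{z_1+z_2+z_3=0}K\,f_1(z_1)f_2(z_2)f_3(z_3)\,dz_1dz_2\lesssim\prod_{j=1}^3\|f_j\|_{L^2}
\end{equation}
for all $f_j\ge0$, where $K=|\xi_3|\,\rho_1\rho_2\jb{\sigma_3}^{-2/5}$.

If $N<N_0$ or $\jb{\sigma_3}\ge N^5$, then $\jb{\sigma_3}^{-2/5}\lesssim\jb N^{-2}$. Otherwise $\jb{\sigma_3}^{-2/5}\le N^{3/4}\rho_3$, because $b-\frac25\le\frac3{20}$. Thus $K\lesssim K_1+K_2$, where
\[
K_1=|\xi_3|\jb N^{-2}\rho_1\rho_2,\qquad K_2=\one_{\{N\ge N_0\}}N^{7/4}\rho_1\rho_2\rho_3 .
\]
We prove \eqref{tri} for each of these two kernels.

\head{Situation 1 -- The kernel $K_1$.}
By the Cauchy-Schwarz inequality in $z_1$ and then in $z_3$, it is enough to bound $\int K_1^2\,dz_1$ uniformly in $z_3$, with $z_2=-z_1-z_3$. Fix $\xi_1$ as well, and suppose that $(\sigma_1,\sigma_2)$ lies in a given unit square. Then
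\[
\sigma_1+\sigma_2=-\tau_3-\omega(\zeta_1)-\omega(\zeta_2)
\]
lies in an interval of length $2$. This is a quadratic polynomial in $\mu_1$ with leading coefficient $\xi_3/(\xi_1\xi_2)$. Completing the square confines $\mu_1$ to a set of measure $\lesssim|\xi_1\xi_2/\xi_3|^{1/2}$. For each such $\mu_1$, the variable $\tau_1$ lies in a unit interval. Lemma \ref{cube}, applied in the variables $(\mu_1,\tau_1)$, now gives
\[
\int K_1^2\,dz_1\lesssim\int_\R\frac{\xi_3^2}{\jb N^4}\Big|\frac{\xi_1\xi_2}{\xi_3}\Big|^{1/2}d\xi_1\le\int_\R\jb{\xi_1}^{-3/2}\,d\xi_1\lesssim1 .
\]

\head{Situation 2 -- The kernel $K_2$.}
This kernel is unchanged if the $z_j$ are permuted or all replaced by their negatives. These operations only permute or reflect the $f_j$. Since two of the $\xi_j$ have the same sign, we may restrict the integral to the region \eqref{order}, and then to $(\zeta_1,\zeta_2)\in E$, where $E$ is one of $E_-,E_0,E_+$.

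Put $z=z_1+z_2=-z_3$, so that $N=\xi$. By the Cauchy-Schwarz inequality in $z$, it suffices to show that
\begin{equation}\label{H}
\int_{\xi>0}\xi^{7/2}\rho(z)^2H(z)^2\,dz\lesssim\|f_1\|_{L^2}^2\|f_2\|_{L^2}^2,
\end{equation}
where
\[
H(z)=\int\one_E(\zeta_1,\zeta-\zeta_1)\,\big[\rho(z-z_1)f_1(z_1)\big]\big[\rho(z_1)f_2(z-z_1)\big]\,dz_1 .
\]
Apply the Cauchy-Schwarz inequality to the two brackets, and substitute $z_2=z-z_1$ in the second of the resulting integrals:
\begin{align*}
H(z)^2\le{}&\int\one_E(\zeta_1,\zeta-\zeta_1)\,\rho(z-z_1)^2f_1(z_1)^2\,dz_1\\
&\times\int\one_E(\zeta-\zeta_2,\zeta_2)\,\rho(z-z_2)^2f_2(z_2)^2\,dz_2 .
\end{align*}
The variables $z_1$ and $z_2$ are now independent. By Tonelli's theorem, \eqref{H} follows once we know that, uniformly in $z_1$ and $z_2$,
\begin{equation}\label{J}
\int\rho(z)^2\rho(z-z_1)^2\rho(z-z_2)^2\,d\nu(z)\lesssim1,
\end{equation}
where $d\nu=\xi^{7/2}\,\one_E(\zeta_1,\zeta-\zeta_1)\,\one_E(\zeta-\zeta_2,\zeta_2)\,dz$.

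Suppose that $\Phi(z)=(\sigma(z),\sigma(z-z_1),\sigma(z-z_2))$ lies in a given unit cube. Since
\[
\sigma(z-z_j)-\sigma(z)=R_j-\sigma(z_j),\qquad j=1,2,
\]
each $R_j$ lies in a fixed interval of length $2$. For each $\zeta$, the variable $\tau$ lies in a unit interval. By Lemma \ref{area}, the set of such $z$ has $\nu$-measure $\lesssim1$. Lemma \ref{cube} then yields \eqref{J}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent$\bullet$\quad{\bf Local well-posedness.}\quad
For $0<T\le1$ let
\[
B_T(u,v)=-\frac{\psi_T(t)}2\int_0^tS(t-t')\partial_x(uv)(t')\,dt' .
\]
By Proposition \ref{lin} and Theorem \ref{bil}, there is a constant $c$, independent of $w$ and $T$, such that
\begin{equation}\label{B}
\|\psi S(t)\phi\|_{X^w_b}\le c\|\phi\|_w,\qquad
\|B_T(u,v)\|_{X^w_b}\le cT^\theta\|u\|_{X^w_b}\|v\|_{X^w_b}.
\end{equation}

We begin with uniqueness. Let $u,v\in X_b$ solve \eqref{Duh} on a compact interval $I\ni0$ with the same datum, and let $J=I\cap[-T,T]$. If $h\in X_b$ equals $u-v$ on $J$, then $u-v=B_T(h,u+v)$ on $J$. Taking the infimum over $h$ gives
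\[
\|u-v\|_{X_b(J)}\le cT^\theta\|u+v\|_{X_b}\|u-v\|_{X_b(J)} .
\]
So $u=v$ on $J$ for some $T$ depending only on $\|u+v\|_{X_b}$. The norms are invariant under time translation, so finitely many such steps cover $I$.

For existence, fix $M>0$ and choose $T=T(M)\le1$ with $8c^2MT^\theta\le1$. Let $\phi$ be real with $\|\phi\|_w<M$. By \eqref{B}, the map
\[
u\longmapsto\psi S(t)\phi+B_T(u,u)
\]
sends the closed ball of radius $2cM$ in $X^w_b$ into itself, with Lipschitz constant at most $\frac12$. It preserves real functions because $\omega$ is odd. Its fixed point is therefore a real solution of \eqref{Duh} on $[-T,T]$. The map is polynomial in $(\phi,u)$ and its derivative in $u$ has norm at most $\frac12$. By the implicit function theorem, the fixed point is an analytic function of $\phi$ on the open ball $\|\phi\|_w<M$.

Now we let $\delta$ vary. For $\phi\in H^{s_1,s_2}$, dominated convergence gives $\|\phi\|_w\to\|\phi\|_{L^2}$ as $\delta\to0$. The open balls just considered therefore cover
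\[
\mathcal U_M=\{\phi\in H^{s_1,s_2}:\ \phi\text{ real},\ \|\phi\|_{L^2}<M\}.
\]
The time $T$ does not depend on $\delta$, and by uniqueness the solutions obtained from different $\delta$ agree on $[-T,T]$. We thus have an analytic solution map
\begin{equation}\label{loc}
\mathcal U_M\longrightarrow X_b^{s_1,s_2}([-T,T]),\qquad T=T(M).
\end{equation}
In particular, the time of existence in $H^{s_1,s_2}$ depends only on the $L^2$ norm of the datum.

\head{Global well-posedness.}
Let $u\in X_b$ be real and solve \eqref{Duh} on $[-T,T]$. Then $U=S(-t)u$ belongs to $H^b(\R;L^2)$, and $U'=-\frac12S(-t)\partial_x(u^2)$ on $(-T,T)$. Let $(\cdot,\cdot)$ denote the space-time pairing. For real $\chi\in C_0^\infty((-T,T))$ we have
\[
-\int\chi'(t)\|u(t)\|_{L^2}^2\,dt=2(U',\chi U)=-\big(\partial_x(u^2),\chi u\big).
\]
The first equality is the product rule. It extends by density from smooth $U$ to $H^b(\R;L^2)$, because $U'\in H^{b-1}(\R;L^2)\subset H^{-b}(\R;L^2)$.

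By Theorem \ref{bil}, the last expression is a continuous function of $u\in X_b$. It vanishes for real $u$ with $\hat u\in C_0^\infty(\{\xi\ne0\})$, since $u\,\partial_x(u^2)=\frac23\partial_x(u^3)$. Such functions are dense among the real elements of $X_b$, so it always vanishes. Hence $\|u(t)\|_{L^2}$ is constant.

Given a real $\phi\in H^{s_1,s_2}$, take $M>\|\phi\|_{L^2}$. By conservation, $\phi\mapsto u(\pm T)$ maps $\mathcal U_M$ analytically into itself. We can therefore apply \eqref{loc} at each of the times $kT$, $k\in\mathbb Z$. The resulting solutions on the intervals $[(k-1)T,(k+1)T]$ agree on overlaps by uniqueness, and so define a global solution. A smooth partition of unity in $t$ shows that, for every compact $I$, this solution lies in $X_b^{s_1,s_2}(I)$ and depends analytically on $\phi$ in that space. This proves Theorem \ref{main}.\hfill$\square$

\medskip
It remains to relate \eqref{Duh} to \eqref{KP}. Suppose that $|\xi|^{-1}\hat\phi\in\mathcal S'(\R^2)$, in the usual sense that this function is integrable against $(1+|\zeta|)^{-m}$ for some $m$. By \eqref{Duh} and conservation,
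\[
|\xi|^{-1}|\hat u(t,\zeta)|\le|\xi|^{-1}|\hat\phi(\zeta)|+|t|\,\|\phi\|_{L^2}^2 .
\]
So $u(t)$ satisfies the same condition, locally uniformly in $t$. The term $\partial_x^{-1}\partial_y^2u$ is then a distribution, and differentiating \eqref{Duh} on the Fourier side gives \eqref{KP}. Conversely, a solution of \eqref{KP} in $C(I;L^2)$ satisfies \eqref{Duh}, as one sees by integrating the transformed equation on $\{\xi\ne0\}$, where $\omega$ is smooth. Thus Theorem \ref{main} contains Li-Xiao's theorem in full.

\end{document}
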